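# DIFFUSIVELY DOMINANT PACKINGS IN TWO AND THREE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the packings which are maximal in G. Kuperberg's order of diffusive dominance, for translates of an arbitrary convex disc in the plane and for equal balls in space. For a convex disc other than a parallelogram they are exactly the densest lattice packings. In particular the hexagonal packing is the only diffusively dominant circle packing, as Kuperberg conjectured. For balls they are exactly the Barlow packings. Both results come from a sharp inequality: there is a single positive weight whose sum over the centers of a packing is largest precisely for these packings.

Subject Classification: 52C15, 52C17

## I. Introduction

This paper concerns packings of $\mathbb E^n$, $n=2$ or $3$, by translates of a convex body $K$, and the question of which of them should be called the best. The highest density is known in the two classical cases. In the plane no packing by translates of a convex disc is denser than the densest lattice packing [Roge], and in space no packing of equal balls has density above $\pi/\sqrt{18}$ [Hal1].

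We first fix notation. A packing is identified with its set $P$ of translation vectors, or "centers", and $\delta_P$ is the measure with a unit mass at each center. A packing is "saturated" if no center can be added. We write $B(y,r)$ for the closed Euclidean ball, and balls being packed have radius 1.

A "Barlow packing" is a stack of triangular lattices of side 2, at heights spaced by $\sqrt{8/3}$, each lying over the centroids of one of the two classes of triangles of the layer below. There are uncountably many of them, all of density $\pi/\sqrt{18}$.

Density does not single out the hexagonal packing of circles, or the Barlow packings of balls, because it ignores any damage confined to a set of density zero. Several finer criteria have been proposed: solidity [Feje], tightness [CoSl], complete saturation [FeKK], and genericity for an optimal invariant measure [BoRa]. Conway and Sloane [CoSl] expected the best packings of balls in $\mathbb E^3$ to be exactly the Barlow packings, but Kuperberg [Kupe] found their definition too strict. His own condition of uniform recurrence isolates the hexagonal packing in the plane, but excludes some Barlow packings.

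In the same paper Kuperberg introduced a stronger form of complete saturation. One packing "diffusively dominates" another if, after both are smeared out by the same finite measure, the first has at least as much mass everywhere. He conjectured that the hexagonal packing is the only circle packing maximal for this order. More generally he conjectured that, for translates of a centrally symmetric convex disc, the maximal packings are the densest lattice packings and no others [Kupe, §3]. We know of no earlier proof even that the hexagonal packing is maximal.

We prove the first conjecture. We prove the second for every convex disc, symmetric or not, except the parallelograms, for which it is false. We also prove the corresponding statement in three dimensions, where the maximal packings are exactly the Barlow packings. This last result uses the computer assisted local inequality of Ferguson and Hales, including its equality case.

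The difficulty is that domination allows no error term. Summing a local density inequality against a slowly varying weight, as one naturally would, gives the desired bound only up to a small multiple of the total weight. We show that when the weight is also band-limited, the error is a small multiple of the weighted sum of the *defects* of the packing. The local inequality then absorbs it.

Slowly varying weights appear in [Kupe], and the use of Poisson summation is familiar from [CoEl]. Our triangle estimate is in the tradition of [Roge] and [Oler], and our use of rigid tetrahedra and octahedra is in that of [FlTh].

## II. The Order of Diffusive Dominance

**Definition 1** [Kupe]. We write $P\succeq P'$ if $\mu*\delta_P\ge\mu*\delta_{P'}$ for some nonzero finite positive measure $\mu$. A packing $P$ is "diffusively dominant" if $P'\succeq P$ implies $P\succeq P'$.

Kuperberg uses the indicator function of the union of the bodies, which is $1_K*\delta_P$. This gives the same relation, since $1_K$ can be absorbed in $\mu$.

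Unless we say otherwise, $K$ is either a convex disc which is not a parallelogram, or the unit ball of $\mathbb E^3$. Positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend only on $K$ and may change from line to line.

**Definition 2.** The "ideal" packings are the translates of the densest packing lattices when $n=2$, and the Barlow packings, in any position, when $n=3$. Their number of centers per unit volume is denoted $\rho$. Thus $1/\rho=\sqrt{32}$ when $n=3$.

**Lemma 1.** There is $\kappa>0$ with the following property. If $\psi$ is continuous, $\psi(x)=O((1+|x|)^{-n-1})$, and $\hat\psi$ vanishes outside $B(0,\kappa)$, then $\psi*\delta_Q\equiv\rho\int\psi$ for every ideal $Q$.

*Proof.* For a lattice this is Poisson summation, with $\kappa$ less than the length of every nonzero dual vector. For a Barlow packing, Poisson summation within a layer replaces the sum over that layer by a fixed multiple of the integral of $\psi$ over its plane. The planes are equally spaced, so Poisson summation in the vertical direction finishes the proof. ∎

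Next we choose the weight. Let $w(x)=(1+|x|)^{-n-1}$, and fix a nonzero radial Schwartz function $g\ge0$ with $\hat g$ supported in $B(0,1)$. For $0<\varepsilon\le1$ put
$$\varphi(x)=(w*g)(\varepsilon x).$$
This function is positive and radial, decays like $w$, and has Fourier transform supported in $B(0,\varepsilon)$. It inherits from $w$ the inequalities
$$|\nabla\varphi|\le(n+1)\varepsilon\varphi,\qquad \varphi(x)\le(1+|x-y|)^{n+1}\varphi(y).\tag{1}$$

**Theorem 1.** If $\varepsilon$ is small enough, then for every packing $P$ and every point $x$,
$$\sum_{v\in P}\varphi(x-v)\le\rho\int\varphi.\tag{2}$$
If $P$ is ideal, equality holds for every $x$. Otherwise it holds for no $x$.

The proof occupies sections III–V. First we draw the conclusion.

**Theorem 2.**

(a) For translates of a convex disc other than a parallelogram, the diffusively dominant packings are exactly the densest lattice packings.

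(b) For translates of a parallelogram they are exactly the tilings, and so include non-lattice packings.

(c) For equal balls in $\mathbb E^3$ they are exactly the Barlow packings.

In each case a dominant packing dominates every packing.

*Proof.* Consider (a) and (c), and let $Q$ be ideal. By Theorem 1, $Q\succeq P$ for every $P$, with $\mu=\varphi\,dx$. In particular $Q$ is dominant.

Conversely, if $P$ is dominant then $\mu*\delta_P\ge\mu*\delta_Q$ for some $\mu$. Convolving with $\varphi$ gives
$$\mu*(\varphi*\delta_P)\ge\mu(\mathbb E^n)\,\rho\int\varphi.$$
If $P$ were not ideal, $\varphi*\delta_P$ would be everywhere less than $\rho\int\varphi$, a contradiction.

For (b) use the weight $w*1_K$. We have $w*1_K*\delta_P\le\int w$, with equality everywhere for a tiling and nowhere for any other packing. The same argument applies. Sliding one row of a lattice tiling gives a non-lattice tiling. ∎

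## III. From Local Estimates to a Sharp Inequality

Suppose that to each saturated packing $P$ we have attached:

- functions $f_v\ge0$, $v\in P$, with $\sum_vf_v=1$ almost everywhere and $f_v=0$ outside $B(v,C)$;
- "defects" $d(v)$, with $0\le d(v)\le C$.

We write
$$G=\sum_{v\in P}\varphi(v)d(v),\qquad M(y,r)=\max\{d(v):v\in P\cap B(y,r)\}.$$

**Definition 3.** When $n=3$, a "model" is a Barlow packing $Q$, with $f_q$ the indicator function of the Voronoi cell of $q\in Q$. When $n=2$ it is a translate $Q$ of a lattice from a fixed compact family, with a partition of unity $f_q(x)=f(x-q)$, where $f\ge0$ is even and vanishes outside $B(0,C)$.

We decrease $\kappa$ so that the duals of these lattices have no nonzero vector in $B(0,\kappa)$. We will verify three conditions, for every saturated $P$.

**(A)** For all small $\varepsilon$, $\ \sum_v\varphi(v)\big(\int f_v-1/\rho\big)\ge cG$.

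**(B)** If $R\ge1$ and $R^2M(y,CR)\le c$, there are a model $Q$ and an injection $v\mapsto v'$ of $P\cap B(y,R)$ into $Q$, with image containing $Q\cap B(y,R-1)$, such that
$$|v-v'|+\|f_v-f_{v'}\|_1\le Cr^2M(y,Cr)\qquad(1\le r\le R,\ v\in B(y,r)).$$

**(C)** If $d\equiv0$ then $P$ is ideal.

**Proposition 1.** Conditions (A), (B) and (C) imply Theorem 1.

*Proof.* Equality for ideal packings is Lemma 1. Adding a center strictly increases the left side of (2), so we may assume that $P$ is saturated. After a translation we may take $x=0$. We have
$$\int\varphi-\frac1\rho\sum_v\varphi(v)=\sum_v\varphi(v)\Big(\int f_v-\frac1\rho\Big)+E,\tag{3}$$
where
$$E=\sum_v\int f_v(x)\big(\varphi(x)-\varphi(v)\big)\,dx.$$
We will show that $|E|\le C\varepsilon G$. By (A), the left side of (3) is then at least $cG/2$ for small $\varepsilon$, and (C) identifies the case of equality.

Fix a radial Schwartz function $\theta$ with $\hat\theta=1$ on $B(0,\kappa/2)$ and $\hat\theta=0$ outside $B(0,\kappa)$. For $\varepsilon\le\kappa/2$ we have $\nabla\varphi=\theta*\nabla\varphi$. Integrating $\nabla\varphi$ along the segment from $v$ to $x$ gives
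$$E=\int\nabla\varphi(y)\cdot J_P(y)\,dy,$$
where $J_P$ is the bounded vector field
$$J_P(y)=\sum_v\int f_v(x)\int_0^1(x-v)\,\theta\big(v+s(x-v)-y\big)\,ds\,dx.\tag{4}$$
The same formula defines $J_Q$ for a model $Q$. We need two lemmas.

**Lemma 2.** $J_Q\equiv0$ for every model $Q$.

**Lemma 3.** $|J_P(y)|\le C\sum_v(1+|y-v|)^{-2n-2}d(v)$.

Lemma 3 and (1) give
$$|E|\le C\varepsilon\sum_vd(v)\int\varphi(y)(1+|y-v|)^{-2n-2}dy\le C\varepsilon G,$$
as required.

*Proof of Lemma 2.* The field $J_Q$ is the convolution of $\theta$ with a vector measure, so its spectrum lies in $B(0,\kappa)$. The integral over $y$ of the term of (4) belonging to $q$ is $\int f_q(x)(x-q)\,dx$, and this vanishes. For $n=2$ the reason is that $f$ is even. For $n=3$ each Voronoi cell has either a center of symmetry at $q$, or a threefold axis and a perpendicular mirror through $q$. So the mean of $J_Q$ over large cubes tends to zero, and it is enough to show that $J_Q$ is constant.

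For $n=2$ this follows from periodicity and the restriction on the spectrum. For $n=3$ the same reasoning, applied to the lattice of a layer, shows that $J_Q$ depends only on the height. Rotation by $120^\circ$ about the vertical line through a center preserves $Q$, so $J_Q$ is vertical. Finally, by Lemma 1,
$$\operatorname{div}J_Q(y)=-\sum_q\int f_q(x)\big(\theta(x-y)-\theta(q-y)\big)dx=-1+\sqrt{32}\sum_q\theta(q-y)=0.$$
Hence $J_Q$ is constant. ∎

*Proof of Lemma 3.* With the constants of (B), put $M_j=M(y,C2^j)$, and let $k\ge0$ be the least integer with $4^kM_k>c$. If $k=0$ then $|J_P(y)|\le CM_0$, because $J_P$ is bounded.

Otherwise apply (B) with $R=2^{k-1}$ and compare $J_P(y)$ with $J_Q(y)=0$ term by term. Both $\theta$ and $\nabla\theta$ decay faster than any power. So, for any fixed $N$, the matched centers at distance about $2^j$ from $y$ contribute $O(2^{-jN}4^jM_j)$ to the difference. The unmatched centers of $P$ and $Q$ contribute $O(2^{-kN})$, which is $O(2^{-kN}4^kM_k)$ by the choice of $k$. If there is no such $k$, we let $R\to\infty$ and this last contribution disappears. In all cases
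$$|J_P(y)|\le C\sum_{j\ge0}2^{-j(2n+2)}M_j.$$
Bounding each $M_j$ by the sum of the defects in its ball proves the lemma, and with it the proposition. ∎

## IV. Convex Discs in $\mathbb E^2$

Let $\|\cdot\|$ be the norm with unit disc $U=K-K$, which is not a parallelogram. A set is a packing exactly when its points are at mutual distance at least 1. It is saturated when every point of the plane is at distance less than 1 from it. The least determinant of a packing lattice is $\Delta=1/\rho$.

In this section circles and unit vectors refer to this norm. We use three standard facts [MaSW], [Cass].

- (F1) If an arc of the unit circle, at most a half circle, contains another arc, then its chord is at least as long.
- (F2) Two different circles meet in a union of at most two segments, possibly degenerate.
- (F3) If $a$, $q$ and $q-a$ are unit vectors, then $a$ and $q$ generate a packing lattice. In particular $|\det(a,q)|\ge\Delta$.

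A saturated $P$ is the vertex set of a triangulation of the plane in which each triangle is inscribed in a circle with no center in its interior. For smooth strictly convex norms this is the Delaunay triangulation [Drys]. In general, approximate the norm by such norms and take a diagonal subsequence: the circles have bounded radii, so locally there are only finitely many possible triangulations. By saturation all the circles have radius less than 1.

For a triangle $T$ let $\alpha(T,v)$ be its Euclidean angle at $v$, and define
$$e(T)=2\operatorname{area}(T)-\Delta,\qquad f_v=\sum_{T\ni v}\frac{\alpha(T,v)}\pi1_T,\qquad d(v)=\sum_{T\ni v}e(T).\tag{5}$$

**Theorem 3.** The functions and defects (5) satisfy (A), (B) and (C).

*Proof.* The proof rests on four lemmas.

**Lemma 4.** There is $h>0$ such that $H(a):=\max_{x\in U}\det(a,x)\ge\Delta+h$ for every unit vector $a$.

**Lemma 5.** Every triangle has $e(T)\ge0$. If $e(T)\le h/2$, there are unit vectors $a$, $q$, $q-a$ with $\Delta\le\det(a,q)\le\Delta+e(T)$ such that, up to translation, $T$ is within $O(e(T))$ of the triangle $(0,a,q)$ or of the triangle $(0,a,q-a)$.

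**Lemma 6.** If $\delta$ is small, and $T$ and its three neighbors have $e\le\delta$, then the sides of $T$ have length $1+O(\delta)$.

**Lemma 7.** Let $\delta$ be small. If two adjacent triangles have $e\le\delta$ and sides of length at most $1+\delta$, then their union is within $O(\delta)$ of a parallelogram.

The triangles have bounded sides and, by Lemma 5, area at least $\Delta/2$. So their angles are bounded below, and
$$\int f_v=\Delta+\sum_{T\ni v}\frac{\alpha(T,v)}{2\pi}e(T)\ge\Delta+c\,d(v).$$
This gives (A).

For (B), let $T_0$ be a triangle containing $y$. Let $Q$ be the lattice through its vertices generated by its sides, triangulated by translates of $\pm T_0$, with $f_q$ defined as in (5). Follow a chain of $k$ adjacent triangles from $T_0$, in both triangulations at once, through a region where the defects are at most $\delta$. By Lemmas 6 and 7, each step reverses the side vectors up to $O(\delta)$. Corresponding triangles therefore have sides differing by $O(k\delta)$ and vertices differing by $O(k^2\delta)$.

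Every triangle of $Q$ near $B(y,r)$ is reached by a chain of $O(r)$ steps, along which we may take $\delta=M(y,Cr)$. Under the hypothesis of (B) all the errors are much smaller than the distance between centers. So the correspondence does not depend on the chain, and it matches the two triangulations on a neighborhood of $B(y,R)$. This gives (B).

If $d\equiv0$, adjacent triangles form exact parallelograms of area $\Delta$, which gives (C). It remains to prove the lemmas.

*Proof of Lemma 4.* The lines $\det(a,x)=\pm H(a)$, with a symmetric pair of supporting lines at $\pm a$, bound a parallelogram of area $4H(a)$ containing $U$. Some corner of it is not in $U$. Cutting off this corner and the opposite one leaves a centrally symmetric hexagon of smaller area containing $U$. The hexagon, scaled by $1/2$, tiles by a lattice, and this is a packing lattice of determinant less than $H(a)$. So $H(a)>\Delta$, and compactness gives $h$. ∎

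*Proof of Lemma 5.* Place the vertex opposite a longest side at $0$. Call the other vertices $a_0$, $b_0$, with $\det(a_0,b_0)>0$, and let $a$, $b$ be the unit vectors in their directions. We first show that
$$\|a-b\|\ge1,\qquad\|a+b\|\ge1.\tag{6}$$

Suppose for instance that $\|a_0\|\ge\|b_0\|$. The convex function $t\mapsto\|a_0-tb_0\|$ equals $\|a_0\|$ at $t=0$ and is at least that at $t=1$. So it is at least $\|a_0\|$ at $t=\|a_0\|/\|b_0\|$, which is the first inequality.

For the second, write the circumscribed disc as $\lambda z+\lambda U$, with $\|z\|=1$ and $\lambda<1$. It contains $a$ and $b$. Thus $a/\lambda-z\in U$, and since $-z\in U$, also $a-z\in U$. The same holds for $b$. There are two cases.

- Suppose $a$ and $b$ lie in one closed half plane bounded by the line $\mathbb Rz$. Then one of them lies on the arc from $z$ to the other. By (F1), $\|a-b\|\le1$, so $\|a+b\|\ge2-\|a-b\|\ge1$.
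- Suppose they lie strictly on opposite sides. Since $a/\lambda-z\in U$, the line through $a$ parallel to $z$ does not support $U$. So $a$ is the forward endpoint of a chord parallel to $z$, of length at least 1. Likewise $-b$ is the rear endpoint of such a chord, on the same side as $a$. The arc from $a$ to $-b$ contains the arc cut off by whichever chord is farther from $0$. By (F1), $\|a+b\|\ge1$.

This proves (6).

Call $\det(a,x)$ the height of $x$, and let $t$ be the height of $b$. If $t=H(a)$ then $e(T)\ge h$, and we are done. Otherwise $b$ is an endpoint of a chord of $U$ parallel to $a$, whose other points, apart from the second endpoint, are interior to $U$. By (6) this chord has length at most 1. The parallel chord through $0$ has length 2. So at some height $t_1\le t$ there is a chord of length exactly 1, with endpoints $q$ and $q-a$. By (F3), $t_1\ge\Delta$. Since $\Delta+e(T)=\|a_0\|\|b_0\|\,t$, we get
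$$e(T)\ge0,\qquad\|a_0\|,\|b_0\|\le1+e(T)/\Delta,\qquad\Delta\le t_1\le t\le\Delta+e(T).$$

Now assume $e(T)\le h/2$. A highest point $m$ of $U$ has height at least $t_1+h/2$, and $b$ lies on the arc from $q$ through $m$ to $q-a$. If $b$ lies between $q$ and $m$, convexity puts $b-q$ in the cone spanned by $q-a$ and $m-q$. These are bounded vectors, of heights at least $\Delta$ and $h/2$. Hence $|b-q|\le C(t-t_1)\le Ce(T)$. If $b$ lies between $m$ and $q-a$, the same argument gives $|b-(q-a)|\le Ce(T)$. ∎

*Proof of Lemma 6.* It suffices to exclude the second shape in Lemma 5 when $\delta$ is small. Suppose it occurs along a sequence of examples with $\delta\to0$. In the limit $T=(0,a,b)$, where $a$, $b$, $a+b$ are unit vectors and $\det(a,b)=\Delta$.

No two of the six vectors $\pm a,\pm b,\pm(a+b)$ lie on a common segment of the unit circle. For otherwise two consecutive ones would, and their difference $p$ would be a unit vector with $H(p)=\Delta$, contrary to Lemma 4. In particular $\|a-b\|>1$, since $a$ is the midpoint of $a+b$ and $a-b$.

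The triangle across the side $ab$ has, in the limit, area $\Delta/2$. By Lemma 5 its other two sides have length 1. So its third vertex is $u=a+b+s(a-b)$ for some $s$, and $u-a$, $u-b$ are unit vectors on the line through $a$ and $b$. That line meets the unit circle only at $a$ and $b$. Hence $s=0$ and $u=a+b$.

The unit circle about $u$ passes through $0$, $a$ and $b$, no two of which lie on a common segment of it. By (F2) it is the limit of the empty circles circumscribed about $T$. So those circles eventually contain the third vertex of the adjacent triangle in their interior, a contradiction. ∎

*Proof of Lemma 7.* Let the common side run from $0$ to $p$, and let the other two vertices be $u$ and $p-u'$. We must show that $u'=u+O(\delta)$. We may assume that $\det(p,u)$ and $\det(p,u')$ both lie in $[\Delta,\Delta+\delta]$. Then $u'=u+s'p+O(\delta)$ for some $s'$.

By Lemma 4, the convex function $s\mapsto\|u+sp\|$ takes a value at most $1-c$, at a bounded value of $s$. So the set where it equals $1+O(\delta)$ consists of two intervals of length $O(\delta)$. This set contains $-1$, $0$, $s'-1$ and $s'$. Therefore $0$ and $s'$ both lie in the right-hand interval, and $s'=O(\delta)$. This proves the lemma and the theorem. ∎

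## V. Balls in $\mathbb E^3$

Let $P$ be saturated, let $V(v)$ be the Voronoi cell of $v$, and take $f_v=1_{V(v)}$. In a Barlow packing the twelve neighbors of a center form one of two "kissing configurations", the face centered cubic or the hexagonal close packed one.

**Definition 4.** Two centers are "adjacent" if their distance is at most $2.51$. If exactly twelve centers are adjacent to $v$, let $\eta$ be the least number such that they can be matched, within distance $\eta$, with a congruent copy of a kissing configuration about $v$, and put $d(v)=\min(1,\eta)$. Otherwise put $d(v)=1$.

We begin with a quantitative form of the layer argument in [Hal2, §1.3].

**Lemma 8.** Conditions (B) and (C) hold.

*Proof.* Put $\delta=M(y,CR)$, and assume that $R^2\delta$ is small. Two points of a kissing configuration are at distance $2$ or at least $\sqrt8$. So the adjacencies among the neighbors of a center in $B(y,CR)$ are those of the configuration they approximate. We call the center "cubic" or "hexagonal" accordingly. A "ring" at $v$ is a set of six neighbors corresponding to a planar regular hexagon about $v$. A cubic center has four rings and a hexagonal center has one.

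*Rings propagate.* Let $v_1$ lie on a ring at $v$, between $u$ and $u'$. The four common neighbors of two adjacent centers form two adjacent pairs, with one exception. If the first center is hexagonal and the second is on its ring, they form a path of three points and an isolated point. In that case the middle of the path and the isolated point are the two neighbors on the ring.

This description is symmetric in the two centers. So if $v$ is hexagonal then $v_1$ is too, and $u,v,u'$ lie on its ring. If $v$ and $v_1$ are both cubic, then again $u,v,u'$ lie on a ring at $v_1$. Indeed, a path of two edges in a cuboctahedron whose ends subtend $120^\circ$ lies on one of its four hexagons.

*The first layer.* If $B(y,100R)$ contains a hexagonal center, start with it and its ring. If not, start with a center nearest to $y$ and any of its rings. The ring can be carried from center to center, out to distance $1000R$ in the first case and $50R$ in the second.

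Fit a regular hexagon to each ring, with error at most $\delta$. Successive hexagons approximate a common triangle, so they are translates of one another up to $O(\delta)$. After $k$ steps the error is $O(k\delta)$ in orientation and $O(k^2\delta)$ in position. These errors are small and centers are at least 2 apart. We thus obtain a well defined labeling of centers by the points of a disc in a triangular lattice.

*Further layers.* On either side of a ring there are three neighbors, capping alternate triangles. Of the two triangles along an edge of the layer, exactly one is capped on a given side, and its cap is adjacent to both ends of the edge. So all centers of the layer select the same class of triangles, and the caps are labeled by a lattice correctly stacked on the first.

Away from the rim, the six caps surrounding a given cap form a ring at it. This ring contains the triangle of caps belonging to a center below, so the errors again increase only additively. We may therefore repeat the construction in both directions, losing at most 4 in radius at each step. After $O(R)$ steps we have labeled centers by all the points of a Barlow packing $Q$ in a neighborhood of $B(y,R)$, with error $O(R^2\delta)$. No other center can lie in $B(y,R)$, since $Q$ has covering radius $\sqrt2<2$.

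*The error near $y$.* There are finitely many labeled kissing configurations up to congruence. So for each labeled center $v$ in this neighborhood there is an isometry $\gamma_v$ carrying the corresponding thirteen points of $Q$ to within $d(v)$ of $v$ and its neighbors. Adjacent clusters share a tetrahedron. Hence for adjacent $v,v_1$ the isometries $\gamma_v,\gamma_{v_1}$ differ by $O(d(v)+d(v_1))$ there.

Replace $Q$ by its image under the isometry belonging to the center nearest $y$. Any center in $B(y,r)$ is joined to that one by $O(r)$ edges within $B(y,Cr)$. This gives $|v-v'|\le Cr^2M(y,Cr)$. Moving the nearby centers by at most $\eta$ changes a Voronoi cell by volume $O(\eta)$, so (B) follows after enlarging $C$.

If $d\equiv0$, then $P$ agrees with a Barlow packing on every ball. A local limit of Barlow packings is a Barlow packing, and (C) follows. ∎

For (A) we need the main theorem of [Hal1] in its local form; see also [HaFe] and [Laga].

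**Theorem 4 (Ferguson, Hales).** To each saturated packing $P$ there are associated:

- a partition of $\mathbb E^3$, up to a null set, into "V-cells" $VC(v)\subset B(v,2\sqrt3)$;
- a family $\mathcal S$ of nonoverlapping tetrahedra with vertices in $P$ and edges at most $\sqrt8$;
- uniformly bounded numbers $A_1(S,v)$, for $v$ a vertex of $S\in\mathcal S$, with $\sum_{v\in S}A_1(S,v)=0$.

They satisfy
$$s(v):=\operatorname{vol}VC(v)+\sum_{S\ni v}A_1(S,v)-\sqrt{32}\ \ge0.$$
For each $\eta>0$ there is $c(\eta)>0$ such that $s(v)\ge c(\eta)$ whenever $d(v)\ge\eta$.

In the notation of [Hal1], $s(v)=(8\,pt-\sigma(D))/(4\delta_{oct})$, where $D$ is the decomposition star at $v$ and $\delta_{oct}$ is the density of the regular octahedron. The score $\sigma$ is continuous on the compact space of stars. Its maximum is $8\,pt$, attained only when the centers within $2.51$ form one of the two kissing configurations [Hal1, §1]. The last sentence of the theorem follows from this by compactness.

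We also use the following parts of the construction [HaFe].

(i) A member of $\mathcal S$ either has all edges at most $2.51$, or is a "quarter", with five such edges and one longer one. If one quarter along a long edge is in $\mathcal S$, so are all quarters along it.

(ii) Apart from a null set, a point $x\in V(v)$ lies in $VC(v)$ unless the segment $vx$ crosses a "barrier" not having $v$ as a vertex. A barrier is a triangle of mutually adjacent centers or a face of a member of $\mathcal S$.

(iii) With $\operatorname{sol}$ denoting solid angle,
$$A_1(S,v)=\frac{\operatorname{sol}(S,v)}{3\delta_{oct}}-\operatorname{vol}\big(S\cap VC(v)\big)-\frac{\sigma(S,v)}{4\delta_{oct}}.$$
Suppose $S$ has only short edges, or is one of four quarters filling an octahedron. Then $\sigma(S,v)$ is one of the following, or an average of two of them:

- the compression $\frac13\sum_{u\in S}\operatorname{sol}(S,u)-\delta_{oct}\operatorname{vol}S$;
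- the Voronoi score $4\big(\frac13\operatorname{sol}(S,u)-\delta_{oct}\operatorname{vol}\Omega(S,u)\big)$ at a vertex $u$. Here $\Omega(S,u)$ is the part of $S$ nearest to $u$, and its volume is continued analytically in the edge lengths.

**Theorem 5.** Condition (A) holds for balls in $\mathbb E^3$.

*Proof.* Call $v$ "deep" if $M(v,R_0)<\eta_0$. By Lemma 8 we can fix $R_0$ large and $\eta_0$ small so that, on $B(v,20)$, the packing is within $O(\delta)$ of a Barlow packing, where $\delta=M(v,R_0)$ is as small as we need.

A Barlow packing is the vertex set of a face-to-face tiling by regular tetrahedra and octahedra, with eight tetrahedra and six octahedra at each vertex $u$. These fourteen cells contain the ball of radius $\sqrt{8/3}$ about $u$. The Voronoi cell of $u$ lies in the ball of radius $\sqrt2$.

By a "transfer" we mean an antisymmetric function $t(v,u)$ on pairs of centers, vanishing for $|v-u|>C$, with $|t(v,u)|\le CM(v,C)$. By antisymmetry and (1),
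$$\Big|\sum_v\varphi(v)\sum_ut(v,u)\Big|=\frac12\Big|\sum_{v,u}\big(\varphi(v)-\varphi(u)\big)t(v,u)\Big|\le C\varepsilon G.\tag{7}$$

**Lemma 9.** There is a transfer $t_1$ with $\operatorname{vol}V(v)+\sum_ut_1(v,u)=\sqrt{32}+s(v)$.

**Lemma 10.** There is a transfer $t_2$ such that $\operatorname{vol}V(v)+\sum_ut_2(v,u)$ is at least $\sqrt{32}+c\,d(v)$ if $v$ is deep, and at least $-C$ in any case.

Let $X$ be the left side of (A), and let $N$ be the sum of $\varphi(v)$ over the centers with $d(v)\ge\eta_0$. Lemma 9, Theorem 4 and (7) give
$$X\ge c_1N-C\varepsilon G.$$
Every center which is not deep lies within $R_0$ of a center counted in $N$. So Lemma 10, (1) and (7) give
$$X\ge c_2G-C_2N-C\varepsilon G.$$
Add $C_2/c_1$ times the first inequality to the second. The terms in $N$ cancel, and $X\ge cG$ for small $\varepsilon$. It remains to prove the two lemmas.

*Proof of Lemma 9.* Put
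$$t_1(v,u)=\operatorname{vol}\big(VC(v)\cap V(u)\big)-\operatorname{vol}\big(VC(u)\cap V(v)\big)+\frac14\sum_{S\ni v,u}\big(A_1(S,v)-A_1(S,u)\big).$$
The stated identity follows from the two partitions and from $\sum_{u\in S}A_1(S,u)=0$. The function $t_1$ is bounded and has bounded range. We need only show that $t_1(v,u)=O(\delta)$ when $v$ is deep.

Near a deep center, pairs at distance at most $\sqrt8$ correspond to edges of the Barlow tiling or to diagonals of its octahedra. So the members of $\mathcal S$ are within $O(\delta)$ of regular tetrahedra or of quarters of regular octahedra. The barriers are within $O(\delta)$ of faces of the tiling, or of triangles spanned by a diagonal and a third vertex of an octahedron.

In the Barlow packing, each such triangle is at distance at least $\sqrt2$ from every center other than its own vertices. Let $u\in B(v,6)$ be a center. By (ii), $V(u)\setminus VC(u)$ lies, up to a null set, between the spheres of radii $\sqrt2\pm O(\delta)$ about $u$. So it has volume $O(\delta)$. This bounds the first two terms of $t_1$. It also shows that $\operatorname{vol}(S\cap VC(u))$ is within $O(\delta)$ of the volume of $\Omega(S,u)$ for the regular shape.

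For the regular tetrahedron, the compression and the four Voronoi scores are equal by symmetry. For the regular quarter they are all zero, because the part of it nearest to any vertex has density exactly $\delta_{oct}$. So (iii) gives $A_1=0$ for these two shapes, whichever score is selected. The scores and solid angles are smooth near both shapes. Hence $A_1(S,u)=O(\delta)$. ∎

*Proof of Lemma 10.* By a "cell" we mean the convex hull of four or six centers, at least one of them deep, which lie within $1/100$ of the vertices of a regular tetrahedron or octahedron of edge 2. Near a deep center the cells are small perturbations of those of the Barlow tiling. There are fourteen at that center, and they cover its Voronoi cell. For the same reason, each cell is covered by the Voronoi cells of its own vertices.

For a cell $Y$ with $k$ vertices, and a vertex $u$ of $Y$, put
$$b(Y,u)=\frac{\operatorname{vol}Y}{k}-\operatorname{vol}\big(Y\cap V(u)\big).$$
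Then $\sum_{u\in Y}b(Y,u)=0$. In a Barlow packing $b=0$ by symmetry, so in general $|b(Y,u)|\le CM(u,R_0+3)$. Therefore
$$t_2(v,u)=\sum_{Y\ni v,u}\frac{b(Y,v)-b(Y,u)}{k}$$
is a transfer. For deep $v$,
$$\operatorname{vol}V(v)+\sum_ut_2(v,u)=\sum_{Y\ni v}\frac{\operatorname{vol}Y}{k}.\tag{8}$$

The regular tetrahedron and octahedron are infinitesimally rigid, with exactly as many edges as degrees of freedom. So near them the edge lengths are smooth coordinates for the shape. At the regular shape the derivatives of the volume with respect to the edge lengths are all equal, by symmetry, and positive, by homogeneity. All edges have length at least 2. Hence, if $\eta_0$ is small, the volume of a cell exceeds that of the regular one by at least $c$ times its largest excess of edge length over 2.

Let $\ell$ be the largest such excess among the fourteen cells at $v$. The right side of (8) is then at least
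$$8\cdot\frac14\cdot\frac{2\sqrt2}{3}+6\cdot\frac16\cdot\frac{8\sqrt2}{3}+c\ell=\sqrt{32}+c\ell.$$
Each of these cells is within $O(\ell)$ of a regular one, and they are connected through common triangular faces. So their union is within $O(\ell)$ of a congruent copy of the corresponding union in the Barlow tiling. Thus $d(v)\le C\ell$. This proves the lemma and the theorem. ∎

Theorem 3, Lemma 8 and Theorem 5 supply the hypotheses of Proposition 1, so Theorems 1 and 2 are now proved.

## VI. Summary

We have classified the diffusively dominant packings by translates of every convex disc, and by equal balls in space. Kuperberg's conjecture for circles is true. His conjecture for general discs is true with the single exception of the parallelogram. In three dimensions his order selects the Barlow packings, all of them and nothing else, which is the list Conway and Sloane expected of a good definition of "best".

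In each case more is true than maximality. One fixed measure shows that the ideal packings dominate all others, and the inequality is strict at every point of space as soon as the packing has a single defect, however distant. The planar proofs use only classical facts about normed planes. The three dimensional proof depends on the local inequality of [Hal1] and its equality case, and not merely on the value of the optimal density. We have not treated higher dimensions, or packings in which the bodies may be rotated.
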